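\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Pay}{\mathrm{Pay}}
\newcommand{\rk}{\mathrm{rk}}

\title{Tight Revenue Approximation for Correlated Bidders\\ beyond Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For bidders with correlated values, the lookahead auction earns half of the optimal revenue under any matroid constraint and makes only polynomially many queries to the prior. We determine what such auctions can achieve under general downward-closed constraints: the best approximation ratio is $(1+o(1))\ln n$. A simple auction has ratio $\ln n+4$, and no truthful auction with polynomially many queries beats $\ln n-O(\ln\ln n)$, even when each bidder has polynomially many possible values. For the intersection of $d$ matroids we obtain ratio $4d$. At the cost of a factor $4$, the upper bounds extend to interdependent SOS valuations without single crossing.
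\end{abstract}

\section{Introduction}

Myerson's optimal auction~\cite{Myerson} requires independent values. In many markets, however, the values are driven by a common cause. Firms bidding for spectrum forecast the same demand, and advertisers bidding for a page estimate the same audience. The seller can then use each bid to set better prices for the other bidders. One obstacle is that a joint distribution of $n$ values may be exponentially large, so the seller can inspect only a small part of it. This is captured by the \emph{oracle model}~\cite{RS,DFK}, in which an auction accesses the prior through polynomially many queries.

In this model, Ronen's lookahead auction~\cite{Ronen} gives a $2$-approximation for a single item.\footnote{As in~\cite{DFK}, the benchmark is the best auction that is truthful in expectation and individually rational at every profile. The full surplus extraction of~\cite{CM} does not meet the second requirement.} It picks the highest bidder and offers him the best price given the other bids. Chawla, Fu and Karlin~\cite{CFK} extended the ratio $2$ to every matroid constraint. Many basic constraints are not matroids, for example matchings, interference between transmitters, and bidders who want overlapping bundles. These constraints are still downward-closed. For an explicitly listed prior they cause no new difficulty, because revenue maximization reduces to welfare maximization in every single-parameter domain~\cite{DFK}. To our knowledge, it has remained open whether a constant approximation is possible for downward-closed constraints in the oracle model.

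\subsection*{Our contributions}

We answer this question in the negative and find the optimal ratio, including its leading constant.

Our first result is a $(\ln r+4)$-approximation for every downward-closed constraint whose feasible sets have size at most $r$ (Theorem~\ref{thm:grid}). It mixes two auctions. Ronen's auction collects the revenue that comes from prices above the second highest value. An auction with a randomly shifted price grid collects the rest.

Our second result is a $4d$-approximation for the intersection of $d$ matroids, and for bidders who want known bundles of at most $d$ items (Theorem~\ref{thm:sample}). In particular, matchings admit ratio $8$. The revenue of VCG equals the welfare minus the sum of the bidders' marginal contributions. We run VCG on a random subset of the bidders and integrate this identity over the sampling rate.

Both auctions also work, with a further factor $4$, for interdependent valuations that are submodular over signals (SOS). For matroids the ratio is $8$. No single-crossing condition and no assumption on the prior is needed.

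Our main result is the matching lower bound (Theorem~\ref{thm:lower}). For every constant $c$, a truthful auction with $n^c$ queries cannot beat $\ln n-O(\ln\ln n)$. Each bidder has at most $n^3$ possible values. The bidders are split into teams and only one team can be served, so welfare maximization is trivial. We prove the bound through a fractional packing problem on the lines of a grid, in which the lines worth packing are hidden behind several layers of random masking.

\subsection*{Related works}

For a single item, the $k$-lookahead auction improves on the ratio $2$~\cite{DFK,CHLW}. Computing the optimal deterministic auction for an explicit prior is NP-hard with three bidders~\cite{PP}. Ronen and Saberi~\cite{RS} proved a constant lower bound for ascending auctions in the oracle model. Our lower bound is not restricted to an auction format. It is similar in spirit to lower bounds for local computation~\cite{KMW,BRR}, but uses no result from that area.

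For interdependent values, the revenue guarantees for matroids in~\cite{Li,RT} assume single crossing and restrict the prior. The guarantee of~\cite{CFK} holds for all priors, under single crossing and a concavity condition that is weaker than SOS. That paper also introduced random admission before a lookahead auction. Eden et al.~\cite{EFFG} obtain revenue bounds under approximate single crossing. SOS valuations were introduced for welfare maximization in~\cite{EFFGK}, and we use the proxy values of that paper.

\section{Preliminaries}

There are $n\ge2$ bidders and a downward-closed family $\F\subseteq2^{[n]}$ of sets that can be served together. We assume that all singletons are feasible. Let $\rk(P)$ be the size of a largest feasible subset of $P$, and let $r=\rk([n])$.

Bidder $i$ has a private signal $s_i$ in a known finite set $S_i\subset\mathbb{R}_{\ge0}$. The profile $\s$ is drawn from an arbitrary prior $\D$ on $\prod_iS_i$. The value of bidder $i$ is a known function $v_i(\s)\ge0$, nondecreasing in all signals and strictly increasing in $s_i$. Our main case is that of \emph{private values}, where $v_i(\s)=s_i$. We also consider the following class, for which we assume $0\in S_i$.

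\begin{definition}[\cite{EFFGK}]
A valuation $v$ is \emph{SOS} if, for every $j$ and all $s_j'\ge s_j$, the difference $v(s'_j,\s_{-j})-v(s_j,\s_{-j})$ is nonincreasing in $\s_{-j}$.
\end{definition}

A mechanism maps each profile to a random feasible set and payments. We write $x_i(\s)$ for the probability that $i$ is served and $p_i(\s)$ for his expected payment.

\begin{definition}
A mechanism is \emph{truthful} if for all $i$, all $\s\in\prod_jS_j$ and all $z\in S_i$,
\[
x_i(\s)v_i(\s)-p_i(\s)\ \ge\ \max\{0,\ x_i(z,\s_{-i})v_i(\s)-p_i(z,\s_{-i})\}.
\]
\end{definition}

Thus truthfulness includes individual rationality. Let $\OPT$ be the largest expected revenue of a truthful mechanism for $\D$. An $\alpha$-approximation earns at least $\OPT/\alpha$ for every prior.

We use the oracle model as formulated in~\cite{DFK}. A \emph{query} names a profile and returns its probability under $\D$. After receiving the bids, the mechanism may make adaptive queries, polynomially many in $n$ and $\sum_i|S_i|$. This suffices to compute the conditional distribution of any constant number of bidders given all the others. We count only queries, and not the time spent optimizing over $\F$.

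We need two standard facts. The first says that a truthful mechanism charges no more than a random posted price.

\begin{lemma}\label{lem:price}
Fix a truthful mechanism, a bidder $i$, a profile $\s_{-i}$, and signals $z_1<z_2<\cdots$ in $S_i$. Let $q(z_1)=x_i(z_1,\s_{-i})$ and $q(z_j)=x_i(z_j,\s_{-i})-x_i(z_{j-1},\s_{-i})$ for $j>1$. Then $q\ge0$ and
\[
p_i(z_j,\s_{-i})\le\sum_{t\le j}q(z_t)\,v_i(z_t,\s_{-i}).
\]
\end{lemma}

\begin{proof}
Omit $\s_{-i}$. The two incentive constraints between $z_{j-1}$ and $z_j$ give
\[
q(z_j)v_i(z_{j-1})\le p_i(z_j)-p_i(z_{j-1})\le q(z_j)v_i(z_j).
\]
Hence $q(z_j)\ge0$. Now sum the upper bounds and use $p_i(z_1)\le q(z_1)v_i(z_1)$.
\end{proof}

\begin{lemma}[\cite{FMV}]\label{lem:sub}
Let $g$ be a submodular function on the subsets of $W$, and let $S$ contain each element of $W$ independently with probability $q$. Then $\E[g(S)]\ge(1-q)g(\emptyset)+q\,g(W)$.
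\end{lemma}

\section{Lookahead Mechanism}

We first reduce the upper bounds to an inequality that does not mention the prior. A \emph{rule} $A$ maps each weight vector $\w\in\mathbb{R}_{\ge0}^n$ to a feasible set. It is \emph{monotone} if a selected bidder stays selected when his weight increases. For a monotone rule, define the thresholds and their sum by
\[
\pi_i^A(\w_{-i})=\inf\{z\ge0: i\in A(z,\w_{-i})\},\qquad
\Pay(A,\w)=\sum_{i\in A(\w)}\pi^A_i(\w_{-i}).
\]

\noindent\textbf{Lookahead Mechanism for a monotone rule $A$:}
\begin{itemize}
\item For private values, let $T=[n]$. For SOS valuations, let $T$ be a uniformly random subset of $[n]$.
\item Set $w_i(\s)=v_i(s_i,\s_{[n]\setminus T},\mathbf{0}_{T\setminus\{i\}})$ for $i\in T$, and $w_i(\s)=0$ for $i\notin T$. For private values this means $\w(\s)=\s$.
\item For $i\in T$, call $z\in S_i$ \emph{winning} if $i\in A(\w(z,\s_{-i}))$. If there are winning signals, choose one that maximizes $v_i(z,\s_{-i})\Pr[s_i\ge z\mid\s_{-i}]$, using only $\s_{-i}$. (Take the smallest if $\s_{-i}$ has probability zero.) Serve $i$ at price $v_i(z,\s_{-i})$ if $s_i\ge z$.
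\end{itemize}

The signal of a bidder in $T$ affects only his own weight, so his winning signals are closed upwards. The served bidders therefore form a subset of $A(\w(\s))$, which is feasible. The mechanism is truthful for every $T$, since the offer to a bidder does not depend on his report. It makes at most $\sum_i|S_i|$ queries. The next lemma extends the revenue decomposition of~\cite{Ronen,CFK}.

\begin{lemma}\label{lem:reduce}
Let $A_0$ be a monotone rule, and let $A$ be a random monotone rule. Suppose that for all $\w$ and all $I\in\F$,
\begin{equation}\label{eq:cover}
\sum_{i\in I}\min\{w_i,\pi_i^{A_0}(\w_{-i})\}\le\beta\,\E[\Pay(A,\w)].
\end{equation}
Run the Lookahead Mechanism for $A_0$ with probability $1/(1+\beta)$, and for $A$ otherwise. This is a $(1+\beta)$-approximation for private values and a $4(1+\beta)$-approximation for SOS valuations.
\end{lemma}

\begin{proof}
Let $\gamma=1$ for private values and $\gamma=4$ for SOS valuations. Then $v_i(\s)\le\gamma\,\E_T[w_i(\s)]$ at every profile. In the SOS case, this holds because $i\in T$ with probability $1/2$, and Lemma~\ref{lem:sub} applies to $v_i$ as a function of the set of other bidders whose signals are kept. Applying Lemma~\ref{lem:price} to an optimal mechanism, we get
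\[
\OPT\le\gamma\,\E_T\,\E_{\s}\Big[\sum_{i\in T}\ \sum_{z\le s_i}q_i(z,\s_{-i})\,w_i(z,\s_{-i})\Big].
\]
Fix $T$ and split the sum according to whether $z$ is winning for $A_0$.

Given $i$ and $\s_{-i}$, the winning terms have expectation at most
\[
\sum_{z\text{ winning}}q_i(z,\s_{-i})\,v_i(z,\s_{-i})\Pr[s_i\ge z\mid\s_{-i}].
\]
Since $\sum_zq_i(z,\s_{-i})\le1$, this is at most what the Lookahead Mechanism for $A_0$ earns from $i$.

If $z\le s_i$ is not winning, then $w_i(z,\s_{-i})\le\min\{w_i,\pi_i^{A_0}(\w_{-i})\}$, where $\w=\w(\s)$. So the other terms sum to at most $\sum_ix_i(\s)\min\{w_i,\pi_i^{A_0}(\w_{-i})\}$. The vector $(x_i(\s))_i$ is a convex combination of feasible sets, so this is at most $\beta\,\E[\Pay(A,\w)]$ by~\eqref{eq:cover}.

Finally, the Lookahead Mechanism for $A$ earns at least $\E_{\s}[\Pay(A,\w(\s))]$. Indeed, it could always choose the smallest winning signal. Every selected bidder in $T$ would then pay at least his threshold, and selected bidders outside $T$ have threshold zero.
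\end{proof}

\section{Random Grid Auction}

Let $w_{(j)}$ be the $j$th largest weight, with $w_{(3)}=0$ if $n=2$. Take $A_0$ to select the bidder of highest weight. Then the left side of~\eqref{eq:cover} is the weight of $I$ after all weights are capped at $w_{(2)}$. We would like to collect it with one random price between $w_{(2)}/r$ and $w_{(2)}$, but the bidders can influence $w_{(2)}$. We therefore round to a randomly shifted grid, as in consensus estimates~\cite{GH}. Assume that $r\ge2$.

\medskip
\noindent\textbf{Random Grid Rule:}
\begin{itemize}
\item Draw $U$ uniformly from $[0,1)$. If $w_{(2)}=0$, select nobody.
\item Let $p$ be the largest number $r^{j+U}$, $j\in\mathbb{Z}$, that is at most $w_{(2)}$. Let $P=\{i:w_i\ge p\}$. At most one bidder has weight at least $rp$. Call him the \emph{leader}.
\item Among the feasible subsets of $P$ that contain the leader, if there is one, select a largest. Break ties by a fixed order on sets.
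\end{itemize}

\begin{theorem}\label{thm:grid}
For every downward-closed constraint, there is a truthful mechanism with at most $\sum_i|S_i|$ queries that is a $(\ln r+4)$-approximation for private values. For SOS valuations the ratio is $4(\ln r+4)$.
\end{theorem}

\begin{proof}
We have $\Pay(A_0,\w)=w_{(2)}$, which settles the case $r=1$. For $r\ge2$, let $G$ be the Random Grid Rule.

\textbf{Monotonicity:} Fix $U$, and let a selected bidder $i$ increase his weight. If $p$ does not change, then neither does $P$. In that case either the selected set is unchanged, or $i$ becomes the leader and is selected. If $p$ increases, then some $j\ne i$ was the leader before the change. The bidders $i$ and $j$ were selected together, so $\{i,j\}\in\F$. All other weights are below $rp$. Hence the new set $P$ is $\{i,j\}$, and both bidders are selected.

\textbf{Payments:} We show that $\Pay(G,\w)\ge p\cdot\rk(P)$ whenever $p\le w_{(3)}$. In this case no single bidder can change $p$ by lowering his weight, so every selected bidder has threshold at least $p$. This proves the claim if the selected set has size $\rk(P)$. Otherwise there is a leader who belongs to no largest feasible subset of $P$. He would not be selected with any weight in $[p,rp)$, so his threshold alone is at least $rp\ge p\cdot\rk(P)$.

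\textbf{Approximation:} Assume $w_{(2)}>0$, and write $P_t=\{i:w_i\ge t\}$. For $I\in\F$,
\[
\sum_{i\in I}\min\{w_i,w_{(2)}\}=\int_0^{w_{(2)}}|I\cap P_t|\,dt.
\]
The range $t\le w_{(2)}/r$ contributes at most $w_{(2)}$, and the range $t>w_{(3)}$ contributes at most $2w_{(2)}$. The price $p$ has density $1/(t\ln r)$ on $(w_{(2)}/r,w_{(2)}]$. So the remaining range contributes at most
\[
\ln r\cdot\E\big[p\cdot\rk(P_p)\,\mathbf{1}_{p\le w_{(3)}}\big]\le\ln r\cdot\E[\Pay(G,\w)].
\]
Thus~\eqref{eq:cover} holds with $\beta=\ln r+3$, where $A$ is $A_0$ with probability $3/\beta$ and $G$ otherwise. Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\section{Sampled VCG Auction}

Beyond matroids, a loser may be blocked by two winners at once, and then neither of them needs to pay for displacing him. If there are few such winners, sampling often removes all but one.

\medskip
\noindent\textbf{Sampled VCG Rule $V_q$:} Put each bidder in a set $R$ independently with probability $q$. Select a feasible subset of $R$ of maximum weight. Break ties by a fixed order in which larger sets come first.

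\begin{theorem}\label{thm:sample}
Let $\F$ be the intersection of $d$ matroids, or the family of matchings of a hypergraph whose edges have size at most $d$. There is a truthful mechanism with at most $\sum_i|S_i|$ queries that is a $4d$-approximation for private values. For SOS valuations the ratio is $16d$, and it is $8$ for a single matroid.
\end{theorem}

Fix $\w$ and $I\in\F$. Let $W=V_1(\w)$ and $J=I\setminus W$. Let $f(R)$ be the maximum weight of a feasible subset of $R$, and let $F(q)=\E[f(R)]$. We first show that a sparse sample contains more than its share of the welfare.

\begin{lemma}\label{lem:sparse}
$F(q)/q-F(1)\ge(1-dq)\,w(J)$ for $0<q\le1$.
\end{lemma}

\begin{proof}
Let $S=W\cap R$. We construct a set $J'\subseteq J$, depending only on $S$, such that $S\cup J'\in\F$ and $\E[w(J')]\ge(1-dq)w(J)$. This suffices, since $S\cup(J'\cap R)$ has expected weight $qF(1)+q\,\E[w(J')]$.

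For matchings, keep the edges of $J$ that meet no edge of $S$. Each edge meets at most $d$ edges of $W$, so it is kept with probability at least $1-dq$.

For matroids, consider one of them, with rank function $\rho$. Extend $S$ greedily by elements of $J$ in order of decreasing weight. From $J_t=\{j\in J:w_j\ge t\}$, this takes $\rho(S\cup J_t)-|S|$ elements. By Lemma~\ref{lem:sub}, the expectation of this number is at least
\[
(1-q)|J_t|+q\,\rho(W\cup J_t)-q|W|\ge(1-q)|J_t|.
\]
Integrating over $t$, the rejected elements have expected weight at most $q\,w(J)$. Let $J'$ consist of the elements rejected in none of the $d$ matroids.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Each realization of $V_q$ is monotone. A selected bidder $i$ has threshold $w_i-(f(R)-f(R\setminus\{i\}))$, and $f(R)=f(R\setminus\{i\})$ for every other bidder. Therefore
\[
\E[\Pay(V_q,\w)]=\E\Big[f(R)-\sum_{i\in R}\big(f(R)-f(R\setminus\{i\})\big)\Big]
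=F(q)-qF'(q)=-q^2\Big(\frac{F(q)}q\Big)'.
\]
Take $A_0=V_1$. The left side of~\eqref{eq:cover} is at most $\Pay(V_1,\w)+w(J)$. Lemma~\ref{lem:sparse} at $q=1/(2d)$ gives
\[
w(J)\le2\int_{1/(2d)}^1\frac{\E[\Pay(V_q,\w)]}{q^2}\,dq.
\]
Since $2\int_{1/(2d)}^1q^{-2}dq=4d-2$, a mixture of the rules $V_q$ satisfies~\eqref{eq:cover} with $\beta=4d-1$.

For a single matroid we can take $A=V_1$ and $\beta=1$, as in~\cite{CFK}. We may assume that $I$ is a base, and $W$ is a base by the tie-breaking rule. There is a bijection $g:I\setminus W\to W\setminus I$ such that replacing $g(j)$ by $j$ in $W$ gives a base~\cite{Brualdi}. The threshold of $g(j)$ is then at least $w_j$, which proves~\eqref{eq:cover}. In both cases we conclude by Lemma~\ref{lem:reduce}.
\end{proof}

\section{Lower Bound}

\begin{theorem}\label{thm:lower}
Fix an integer $c\ge1$. For every sufficiently large $n$, there are a downward-closed constraint and private value sets of size at most $n^3$ with the following property. Every mechanism that is truthful for each prior and makes at most $n^c$ queries in each run has approximation ratio at least $\ln n-O(\ln\ln n)$.
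\end{theorem}

The idea is as follows. At each profile, the values of some teams can be decoded from the other bids. Serving such a team earns about $\ln n$ per bidder, and serving any other team earns about $1$ per bidder. Monotonicity turns the choice of a team into a packing problem. We show that this problem has an almost perfect solution which cannot be found with few queries.

Throughout this section $n$ is large, and hidden constants may depend on $c$. Set
\[
h=2c+4,\quad \eta=\frac1{\ln n},\quad \delta=\frac{\eta^4}{n},\quad
\epsilon=1-(1-\delta)^n,\quad m=\lceil\epsilon^{-(h+2)}\rceil,\quad k=m^{h+3},\quad \kappa=\frac mk.
\]
Then $\eta^4/2\le\epsilon\le\eta^4$, and both $m$ and $k$ are $(\ln n)^{O(1)}$.

\subsection{Packing lines}

A \emph{point} is an element of $\mathbb{Z}_n^k$. The \emph{line} $\ell_\tau(y)$ through $y$ in direction $\tau\in[k]$ consists of the $n$ points that agree with $y$ outside coordinate $\tau$. An \emph{instance} is a set $B$ of lines. A \emph{packing} gives each line a number $\xi(\ell)\ge0$, equal to zero outside $B$, such that $\sum_{\ell\ni y}\xi(\ell)\le1$ at every point $y$. Its value is
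\[
\mathrm{val}(\xi)=n^{-(k-1)}\sum_\ell\xi(\ell)=n^{-k}\sum_y\sum_{\ell\ni y}\xi(\ell).
\]

\begin{definition}
A \emph{local algorithm} is a randomized algorithm that receives a line, makes at most $n^{c+1}$ membership queries to $B$, and accepts or rejects. For every $B$, its acceptance probabilities must form a packing $\xi_B$.
\end{definition}

\noindent\textbf{The random instance.} All the following random choices are independent.
\begin{itemize}
\item The set $K$ contains each line with probability $\kappa$. The set $B_h$ contains each line of $K$ with probability $\epsilon$.
\item For each layer $j\in[h]$, a \emph{public} set $C_j$ contains each point with probability $\delta$. Each line $\ell$ also has a \emph{private} set $R_{j,\ell}$, which contains each point of $\ell$ with probability $\delta$.
\item For $j=h,\dots,1$, let
\begin{equation}\label{eq:layer}
B_{j-1}=\{\ell\in B_j:R_{j,\ell}\ne\emptyset\}\ \cup\ \{\ell\in K\setminus B_j:\ell\cap C_j\ne\emptyset\}.
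\end{equation}
\end{itemize}
The instance is $B_0$. Call a line \emph{good} if it belongs to all of $B_h,\dots,B_0$. Equivalently, it belongs to $B_h$ and all its private sets are nonempty. So the lines are good independently, each with probability $\kappa\epsilon^{h+1}$.

\begin{lemma}\label{lem:opt}
The best packing of $B_0$ has expected value at least $1-O(\eta)$.
\end{lemma}

\begin{proof}
The expected number of good lines through a point is $\mu=m\epsilon^{h+1}\ge\eta^{-4}$. Let $g=(1+\eta)\mu+1$. Give $1/g$ to each good line all of whose points lie on at most $g$ good lines, and zero to every other line. This is a packing. By the Chernoff bound, a given good line is discarded with probability at most $ne^{-\eta^2\mu/3}\le\eta$. The expected value is at least $(1-\eta)\mu/g$.
\end{proof}

The next lemma says that a small change to $B_h$ is almost invisible in $B_0$. Fix a point $y$. Let $B'_h$ be $B_h$ together with all lines of $K$ through $y$. Define $B'_{h-1},\dots,B'_0$ from $B'_h$ by~\eqref{eq:layer}. We call this the \emph{planted} process, and define its good lines in the same way.

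\begin{lemma}\label{lem:hide}
For every local algorithm and every line $\ell^*$ through $y$,
\[
\E[\xi_{B_0}(\ell^*)\mid\ell^*\text{ is good}]\le
\E[\xi_{B'_0}(\ell^*)\mid\ell^*\text{ is good in the planted process}]+\frac1m.
\]
\end{lemma}

\begin{proof}
In both processes we may condition on the event that $\ell^*\in B_h$ and all private sets of $\ell^*$ are nonempty. We use the same $K$ and $B_h$ in both. Let $\omega$ and $\omega'$ denote the public and private sets of the original and the planted process.

\textbf{Coupling:} We construct $\omega'$ from $\omega$, for $j=h,\dots,1$. Let $X_j$ be the symmetric difference of $B_j$ and $B'_j$. It is determined by $K$, $B_h$ and the layers above $j$. For each $\ell\in X_j$ and each point $z\in\ell$ that lies on no other line of $X_j$, exchange the two bits
\[
\mathbf{1}[z\in C_j]\quad\text{and}\quad\mathbf{1}[z\in R_{j,\ell}].
\]
The result is layer $j$ of $\omega'$. The line $\ell^*$ belongs to every $B_j$ and $B'_j$, so its private sets are never touched. Given the higher layers, we only permute independent and identically distributed bits. Hence $\omega'$ has the correct distribution.

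Call a point $z\in\ell$ \emph{marked for $\ell$ in layer $j$} if $z\in C_j\cup R_{j,\ell}$ in $\omega$. For $\ell\ne\ell^*$ this has probability at most $2\delta$. Every line of $X_{j-1}$ passes through a point that is marked in layer $j$ for some line of $X_j$. Since $|X_h|\le k$ and $2\delta n\le1$, it follows that $\E|X_j|\le k^{h+1}$ for all $j$.

\textbf{Two unlikely events:} Let $E_1$ be the event that, for some $j\ge1$, two lines of $X_j$ meet in a point that is marked in layer $j$ for one of them. Given the higher layers, this has probability at most $2\delta|X_j|^2$ in layer $j$. Applying Markov's inequality to $|X_j|>n^{1/3}$, we get
\[
\Pr[E_1]\le h\big(k^{h+1}n^{-1/3}+2\delta n^{2/3}\big)=o(1/m).
\]

A \emph{walk} is a sequence $\ell_h,\ell_{h-1},\dots,\ell_{j-1}$ of lines in $K\setminus\{\ell^*\}$, with $j\ge1$ and $y\in\ell_h$, such that consecutive lines $\ell_i,\ell_{i-1}$ are distinct and meet in a point $y_i$ that is marked for $\ell_i$ in layer $i$. Let $E_2$ be the event that some walk uses a direction twice. Consider a shortest such walk, so that $\ell_h,\dots,\ell_j$ have distinct directions. The expected number of choices for $(\ell_h,y_h,\dots,\ell_j,y_j)$ is at most $(k\kappa\cdot2\delta n)^{h-j+1}\le m^h$. There are at most $h$ choices for the direction of $\ell_{j-1}$. If $\ell_{j-1}$ is a new line, it belongs to $K$ with probability $\kappa$. Suppose instead that $\ell_{j-1}=\ell_i$ for some $i>j$. The coordinate that varies along $\ell_j$ is constant on $\ell_i\cup\dots\cup\ell_{j+1}$. So $y_j=y_{j+1}$, which leaves one choice for $y_j$ instead of $n$. Summing over $j$,
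\[
\Pr[E_2]\le h^2m^h(\kappa+1/n)=O(1/m^2).
\]

\textbf{Locating the differences:} A \emph{chain} is a sequence of lines $\ell_h,\dots,\ell_0$ with distinct directions, such that $y\in\ell_h$ and each $\ell_j$ with $j\ge1$ meets $\ell_{j-1}$ in a point $y_j$. It is \emph{private in $\omega$} if $y_j\in R_{j,\ell_j}$ holds in $\omega$ for at least $h/2$ indices $j$. We define being private in $\omega'$ likewise.

Suppose that neither $E_1$ nor $E_2$ occurs. A line $\ell\in X_j$ consults its private set in one process and the public set in the other. These sets have been exchanged on $\ell$, so $\ell\notin X_{j-1}$. A line outside $X_j$ can belong to $X_{j-1}$ only if it passes through a point where the public bit changed. Such a point lies on a line of $X_j$, and it belongs to the private set of that line in exactly one of $\omega$ and $\omega'$. Following these points back from layer $1$ to layer $h$ gives a walk, whose directions are distinct. Therefore every line of $X_0$ is the last line of a chain that is private in $\omega$ or in $\omega'$.

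\textbf{Counting the queries:} Run the algorithm on input $\ell^*$ with the instances $B_0$ and $B'_0$, using the same coins. If the outputs differ, then both runs query a common line of $X_0$. Outside $E_1\cup E_2$, one of the runs thus queries the last line of a chain that is private in its own process.

We bound the probability of this for one process. Condition on the coins, on $K$ and $B_h$, on the public sets of that process, and on which of its private sets are empty. This determines the instance and all the queries. The private sets remain independent, and each contains a given point with probability at most $\delta/\epsilon\le2/n$. A fixed chain is therefore private with probability at most $2^h(2/n)^{h/2}$.

Along a chain, each coordinate is changed at most once, and its new value can be read from $\ell_0$. So a chain is determined by $\ell_0$ and the directions of $\ell_h,\dots,\ell_1$, and at most $k^h$ chains end in a given line. The probability in question is at most
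\[
n^{c+1}(2k)^h(2/n)^{h/2}=(\ln n)^{O(1)}/n.
\]
Altogether, the outputs differ with probability less than $1/m$.
\end{proof}

\begin{lemma}\label{lem:local}
Every local algorithm satisfies $\E[\mathrm{val}(\xi_{B_0})]\le(h+2)\eta^4$.
\end{lemma}

\begin{proof}
If a line of $B_0$ is not good, then it belongs to $B_{j-1}\setminus B_j$ for some $j$, and so it contains a point of $C_j$. The packing constraints at these points show that all such lines together receive at most $\sum_j|C_j|$. Their expected contribution to the value is at most $h\delta n=h\eta^4$.

For the good lines, fix a point $y$. In the planted process, each line through $y$ is good with probability $\kappa\epsilon^h$. The packing constraint at $y$ for $B'_0$ gives
\[
\kappa\epsilon^h\sum_{\ell\ni y}\E[\xi_{B'_0}(\ell)\mid\ell\text{ is good in the planted process}]\le1.
\]
By Lemma~\ref{lem:hide},
\[
\E\Big[\sum_{\ell\ni y,\ \ell\text{ good}}\xi_{B_0}(\ell)\Big]
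=\kappa\epsilon^{h+1}\sum_{\ell\ni y}\E[\xi_{B_0}(\ell)\mid\ell\text{ is good}]
\le\epsilon+\epsilon^{h+1}\le2\eta^4.
\]
Averaging over $y$ completes the proof.
\end{proof}

\subsection{From auctions to packings}

\noindent\textbf{The bidders.} There are $k$ teams of $r=\lfloor(n-1)/k\rfloor$ bidders each, and one \emph{auxiliary} bidder. Any remaining bidders have the single value $0$, and we ignore them. The feasible sets are the singletons and the subsets of a team.

Let $\lambda=1+\eta$, and let $L$ be the largest integer such that $H=\lambda^{L-1}\le\eta^3r/k$. Then $\ln H=\ln n-O(\ln\ln n)$ and $L=O(\eta^{-2})$. A team member $i$ has a \emph{level} $a_i\in\{0,\dots,L-1\}$ and a \emph{tag} $u_i\in\{0,\dots,n^2-1\}$. His value is
\[
\lambda^{a_i}+\eta\,u_i/n^2,
\]
which determines both the level and the tag. The auxiliary bidder has value $b/L$ with $b\in\{0,\dots,L-1\}$. Each bidder has at most $Ln^2\le n^3$ values. Every profile defines a point $y$, where $y_\tau$ is the sum of the tags of team $\tau$ modulo $n$.

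\medskip
\noindent\textbf{The prior $\D_B$ of an instance $B$.} Call team $\tau$ \emph{exposed} at $y$ if $\ell_\tau(y)\in B$.
\begin{itemize}
\item The tags are uniform, subject to their total sum being $0$ modulo $n$.
\item The levels are independent of each other and of the tags. They follow the equal-revenue distribution $\Pr[a_i\ge j]=\lambda^{-j}$, for $0\le j\le L-1$.
\item The number $b$ is the sum, modulo $L$, of the levels of all members of teams exposed at $y$.
\end{itemize}
Under $\D_B$, the point $y$ is uniform on $Y=\{y:\sum_\tau y_\tau=0\}$. Every line contains exactly one point of $Y$. A query to $\D_B$ can be answered with $k$ membership queries to $B$. Finally, let
\[
M=\E[\lambda^{a_i}]=1+(L-1)(1-1/\lambda),\qquad\text{so that}\qquad(\ln H)/\lambda\le M\le1+\ln H.
\]

\begin{lemma}\label{lem:toauction}
For every packing $\xi$ of $B$, we have $\OPT(\D_B)\ge rM\cdot\mathrm{val}(\xi)$.
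\end{lemma}

\begin{proof}
Given any bids, compute $y$ and choose team $\tau$ with probability $\xi(\ell_\tau(y))$. This probability does not depend on the bids of team $\tau$. Neither does the unique point $y^\circ$ of $Y$ on $\ell_\tau(y)$. Team $\tau$ is exposed at $y^\circ$ whenever it is chosen. So for each member $i$ there is exactly one level $\hat a_i$ that, together with the other reported levels, gives the reported checksum $b$ at $y^\circ$. Offer him the price $\lambda^{\hat a_i}$. This mechanism is truthful. On the support of $\D_B$ we have $\hat a_i=a_i$, and all offers are accepted.
\end{proof}

\begin{lemma}\label{lem:topacking}
For every mechanism as in Theorem~\ref{thm:lower}, there is a local algorithm such that, for every $B$, the revenue of the mechanism on $\D_B$ is at most
\[
r(1+O(\eta))+2LrM\cdot\mathrm{val}(\xi_B).
\]
\end{lemma}

\begin{proof}
Let $x_i$ be the allocation probabilities of the mechanism for $\D_B$. For each profile, put
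\[
Z_\tau=\sum_{i\in\tau}\lambda^{a_i},\qquad
\bar x_\tau=\sum_{i\in\tau}\frac{\lambda^{a_i}}{Z_\tau}\,x_i.
\]
At most one team is served, so $\sum_\tau\bar x_\tau\le1$. For a line $\ell\in B$ in direction $\tau$, define
\[
\xi_B(\ell)=\frac1{2L}\,\E_{\D_B}[\bar x_\tau\mid y\in\ell].
\]
This is the acceptance probability of the following algorithm. Reject if $\ell\notin B$. Otherwise sample a profile from $\D_B$ conditioned on $y\in\ell$, and pick $i\in\tau$ with probability $\lambda^{a_i}/Z_\tau$. Run the mechanism, and accept with probability $1/(2L)$ if $i$ is served. This takes at most $1+k+kn^c\le n^{c+1}$ membership queries.

\textbf{Feasibility:} Fix any point $z$, and let $e\in\{0,\dots,n-1\}$ be the sum of its coordinates modulo $n$. Draw a profile $\s$ as follows. The levels are drawn as in $\D_B$, the tags are uniform subject to $y=z$, and $b$ is uniform and independent of everything else. For each team $\tau$, pick a member $i_\tau$ with probability $\lambda^{a_{i_\tau}}/Z_\tau$. Let $\s^\tau$ be obtained from $\s$ by subtracting $e$ from his tag modulo $n^2$.

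The tag of $i_\tau$ is uniform, so the subtraction wraps around with probability at most $1/n$. Otherwise his value does not increase, and $x_{i_\tau}(\s^\tau)\le x_{i_\tau}(\s)$ by Lemma~\ref{lem:price}. Hence
\[
\sum_\tau\E[x_{i_\tau}(\s^\tau)]\le\sum_\tau\E[x_{i_\tau}(\s)]+\frac kn\le2.
\]
Given the levels and $i_\tau$, the tags of $\s^\tau$ are uniform subject to their point being the unique point of $Y$ on $\ell_\tau(z)$. With probability exactly $1/L$, independently of the levels, the tags and $i_\tau$, the number $b$ is the correct checksum there. On this event, $\s^\tau$ is distributed as $\D_B$ conditioned on $y\in\ell_\tau(z)$. Thus $\E[x_{i_\tau}(\s^\tau)]\ge2\xi_B(\ell_\tau(z))$, and the packing constraint at $z$ holds.

\textbf{Revenue from teams that are not exposed:} Condition on all tags, take a member $i$ of such a team, and condition on all other levels. The checksum does not depend on $a_i$. Apply Lemma~\ref{lem:price} to the $L$ values of $i$ with the given tag. His expected payment is at most
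\[
\sum_jq(j)(\lambda^j+\eta)\lambda^{-j}
=\sum_jq(j)+\eta\,\E[x_i]
=\E\big[x_i\,(H\cdot\mathbf{1}_{a_i=L-1}+\eta)\big].
\]
The last step uses that $\sum_jq(j)$ is his allocation at level $L-1$, which has probability $1/H$.

Let $N_\tau$ be the number of members of team $\tau$ at level $L-1$. By feasibility, the teams that are not exposed pay at most $\E[\max_\tau HN_\tau]+\eta r$ in total. Each $HN_\tau$ has mean $r$ and variance at most $rH$. Among $k$ variables with variance at most $\sigma^2$, the largest deviation from the mean has expectation at most $\sigma\sqrt k$. So this revenue is at most $r+\sqrt{krH}+\eta r=r(1+O(\eta))$.

\textbf{Revenue from exposed teams:} By individual rationality, this revenue is at most
\begin{align*}
\E\Big[\sum_{\tau\text{ exposed}}Z_\tau\bar x_\tau\Big]+\eta r
&\le rM\cdot\E\Big[\sum_{\tau\text{ exposed}}\bar x_\tau\Big]+\E\big[\max_\tau|Z_\tau-rM|\big]+\eta r\\
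&\le2LrM\cdot\mathrm{val}(\xi_B)+\sqrt{krHM}+\eta r.
\end{align*}
Here we used that $Z_\tau$ has mean $rM$ and variance at most $rHM$. The choice of $H$ gives $\sqrt{krHM}=O(\eta r)$. Finally, the auxiliary bidder pays at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the random prior $\D_{B_0}$. By Lemmas~\ref{lem:opt} and~\ref{lem:toauction},
\[
\E[\OPT(\D_{B_0})]\ge(1-O(\eta))\,rM.
\]
By Lemmas~\ref{lem:local} and~\ref{lem:topacking}, the expected revenue of the mechanism is at most
\[
r(1+O(\eta))+2LrM(h+2)\eta^4=r(1+O(\eta)),
\]
since $L=O(\eta^{-2})$ and $M=O(\eta^{-1})$. So for some realization of $B_0$, the approximation ratio is at least $(1-O(\eta))M=\ln n-O(\ln\ln n)$.
\end{proof}

\end{document}
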